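\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Nearly maximal zero-sum free sequences]{The structure of nearly
maximal zero-sum free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
MSC-Index: 11B50, 11B75, 05D05

\section{Introduction and Results}

Let $p$ be a prime and $\Z_p=\Z/p\Z$. A multiset $A\subseteq\Z_p^2$ is
called zero-sum free if none of its non-empty subsets has sum $0$. Such
a multiset has at most $2p-2$ elements \cite{Olson}, so we may write
\[
|A|=2p-2-k,\qquad k\geq0.
\]
We denote the largest multiplicity in $A$ by $m_1$. Call a multiset
\emph{standard} if, in suitable linear coordinates, each of its elements
equals $(1,0)$ or has the form $(x,1)$. Let $\delta(A)$ be the least
number of elements whose removal makes $A$ standard.

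The case $k=0$ is the subject of property B of Gao and Geroldinger
\cite{GG}, which asserts that $m_1\geq p-2$, or equivalently that
$\delta(A)=0$. Bhowmik, Halupczok and Schlage-Puchta \cite{BHS} excluded
counterexamples in several ranges of the largest multiplicities, among
them $(1-c)p<m_1\leq p-3$ for large $p$. Reiher \cite{Reiher} then
established property B for all primes; for the passage to composite
moduli see \cite{GGG}.

For cyclic groups, Savchev and Chen \cite{SC} and Yuan \cite{Yuan}
described the zero-sum free multisets far below the maximal size, and
the best possible bounds for the largest multiplicity are given in
\cite{SC}. In rank two, the strongest statement about $k>0$ known to us
is a recent stability theorem of Gao, Geroldinger, Wang and Zeng
\cite[Theorem~5.9]{GGWZ}. It covers all ranks and all moduli, and in our
setting it says that $k=o(p)$ implies $m_1=p-o(p)$ and $\delta(A)=o(p)$.
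It does not provide a rate, even for $k=1$.

We determine the least value of $m_1$ and the largest value of
$\delta(A)$ exactly, for all $k$ up to a fixed proportion of $p$.

\begin{Theo}\label{thm:sharp}
Let $k\geq1$, let $p\geq150(k+1)$ be prime, and let $A\subseteq\Z_p^2$
be zero-sum free with $|A|=2p-2-k$. Then
\begin{enumerate}
\item $m_1\geq p-2-3k$,
\item $\delta(A)\leq k+1$.
\end{enumerate}
For all such $p$ and $k$, each of the two bounds is attained.
\end{Theo}

The inequality (1) with $k=0$ is Reiher's theorem, which we shall not
use. The factor $3$ may come as a surprise. The obvious way to lower a
multiplicity is to replace two copies of $(1,0)$ by one copy of $(2,0)$,
and this only leads to $p-2-2k$.

With larger constants, no restriction on $k$ is needed.

\begin{Theo}\label{thm:linear}
Let $p\geq7$ be prime, and let $A\subseteq\Z_p^2$ be zero-sum free with
$|A|=2p-2-k$. Then
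\begin{enumerate}
\item $m_1\geq p-6-9k$,
\item $\delta(A)\leq6k+5$.
\end{enumerate}
\end{Theo}

The number $150$ has not been optimised, and we do not know whether the
inequalities of Theorem~\ref{thm:sharp} hold for all $k$. None of the
proofs relies on a computer.

Our starting point is the degree count behind the bound $2p-2$. It shows
that $A$ cannot contain more than $k$ disjoint subsets of a certain
kind, which we call obstructions. The idea of studying polynomials which
vanish on the sums of a few elements is due to Reiher, who in particular
used quartics and four elements \cite[Proposition~10.1]{Reiher}. Liu
\cite{Liu} combines interpolation on many disjoint small subsets in his
proof of property D. From \cite{BHS} we take the comparison of sums with
equal second coordinate, as well as the division into three regions
$B,C,D$ used in Section~\ref{sect:two}.

Section~\ref{sect:aux} collects the general tools. In
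Sections~\ref{sect:small} to \ref{sect:exact} we prove the four
inequalities, each with the help of the preceding one, in the order
\[
\text{Theorem~\ref{thm:linear} (2)}\longrightarrow
\text{Theorem~\ref{thm:linear} (1)}\longrightarrow
\text{Theorem~\ref{thm:sharp} (2)}\longrightarrow
\text{Theorem~\ref{thm:sharp} (1)}.
\]
The extremal examples are given in Section~\ref{sect:examples}.

\section{Auxiliary results}\label{sect:aux}

Throughout, $p\geq7$ and $A\subseteq\Z_p^2$ is zero-sum free with
$|A|=2p-2-k$. Different copies of an element are regarded as
distinguishable, so that unions and intersections of subsets of a
multiset have their usual meaning. We write $\{z^a\}$ for $a$ copies of
$z$. The sum of a multiset $J$ is $\sigma(J)=(x(J),y(J))$, and
$e_1=(1,0)$, $e_2=(0,1)$ refer to the coordinates currently in use.

We need the Cauchy--Davenport theorem in its iterated form.

\begin{Lem}\label{Lem:CD}
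Non-empty sets $S_1,\dots,S_r\subseteq\Z_p$ satisfy
\[
|S_1+\dots+S_r|\geq\min\Big(p,\,1+\sum_i(|S_i|-1)\Big).
\]
\end{Lem}

It will be combined with two familiar facts about a multiset of size $n$
and largest multiplicity $m$. First, it contains
$\min(\lfloor n/2\rfloor,n-m)$ disjoint pairs of distinct elements.
Second, if $m\leq t\leq n$, it can be partitioned into $t$ non-empty
sets without repeated elements.

By the \emph{least lift} of an element of $\Z_p$ we mean its
representative in $(-p/2,p/2)$.

\begin{Lem}\label{Lem:lift}
Let $3L<p$, and suppose that every subset sum of a multiset
$R\subseteq\Z_p$ has a representative in $[-L,L]$. Then all subset sums
of the least lifts of the elements of $R$, computed in $\Z$, lie in
$[-L,L]$.
\end{Lem}
\begin{proof}
An integer in $[-2L,2L]$ which is congruent to an integer in $[-L,L]$ is
equal to it. Now use induction on the size of the subset.
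\end{proof}

A subset $T\subseteq A$ is an \emph{obstruction} if there is no
polynomial $Q\in\Z_p[x,y]$ with
\begin{equation}\label{eq:Q}
\deg Q\leq|T|,\qquad Q(0)=1,\qquad
Q(\sigma(J))=0\quad(\emptyset\neq J\subseteq T).
\end{equation}
For example, two distinct linearly dependent elements $z,\lambda z$ of
$A$ form an obstruction, because $Q(tz)$ would have the three distinct
roots $1,\lambda,1+\lambda$.

\begin{Lem}\label{Lem:budget}
$A$ does not contain $k+1$ pairwise disjoint obstructions.
\end{Lem}
\begin{proof}
Let $T$ be an obstruction. On the space of polynomials of degree at most
$|T|$, evaluation at $0$ is a linear combination of the evaluations at
the points $\sigma(J)$, $J\neq\emptyset$. So there are
$\mu_J\in\Z_p$ with $\mu_\emptyset=1$ such that
$\sum_{J\subseteq T}\mu_JQ(\sigma(J))=0$ whenever $\deg Q\leq|T|$.
Expanding $P(z+w)$ into monomials in the coordinates of $w$, we see that
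the operator
\[
P(z)\longmapsto\sum_{J\subseteq T}\mu_JP(z+\sigma(J))
\]
lowers the degree of every polynomial by at least $|T|+1$.

Suppose that there are $k+1$ disjoint obstructions. Apply their
operators to $P=(1-x^{p-1})(1-y^{p-1})$, and for each remaining element
$w$ of $A$ apply $P(z)\mapsto P(z)-P(z+w)$. The degree drops by at least
$|A|+k+1=2p-1$, so the result is the zero polynomial. But $P$ vanishes
at every non-empty subset sum of $A$, so the result takes the value $1$
at the origin.
\end{proof}

\section{Small subsets of a zero-sum free set in $\Z_p^2$}
\label{sect:small}

The goal of this section is Theorem~\ref{thm:linear} (2).

We first bring \eqref{eq:Q} into a form suitable for calculation. Let
$|T|=n\leq6$, and let $Q$ satisfy \eqref{eq:Q}. We work in the ring
$\Z_p[u_1,u_2]/(u_1,u_2)^{n+1}$ and identify a point $z=(x,y)$ with the
linear form $xu_1+yu_2$. As $n<p$, the exponential $\exp(-2z)$ is
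defined in this ring. Its coefficients are non-zero multiples of the
monomials $x^iy^j$, $i+j\leq n$. Hence there is a linear functional
$\Lambda_0$ on the ring with $\Lambda_0(\exp(-2z))=Q(z)$ for all $z$.
Put
\[
\tau_z=\tanh z=\frac{1-\exp(-2z)}{1+\exp(-2z)},\qquad
\Lambda(F)=\Lambda_0\Big(F\prod_{z\in T}\big(1+\exp(-2z)\big)\Big).
\]
Multiplying out and using \eqref{eq:Q} gives
\begin{equation}\label{eq:tau}
\Lambda\Big(\prod_{z\in J}\tau_z\Big)=1\qquad(J\subseteq T).
\end{equation}
We have $z=\tau_z+\tau_z^3/3+\tau_z^5/5$. In particular, a product of
$n-1$ factors $\tau_z$ equals the product of the corresponding linear
forms $z$.

\begin{Lem}\label{Lem:four}
Let $e_1$, $e_2$, $c=(c_1,c_2)$, $d=(d_1,d_2)$ be pairwise independent
elements of $A$ which do not form an obstruction. Then $F_c(d)=0$, where
\begin{multline*}
F_c(x,y)=(c_2^3-c_2)x^2(x-1)-(c_1^3-c_1)y^2(y-1)\\
+(c_1-1)(c_2-1)xy\big(c_2-c_1+3(c_1y-c_2x)\big).
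\end{multline*}
In particular, the following statements hold.
\begin{enumerate}
\item If $c_2=1$ and $c_1\neq\pm1$, then $d_2=1$.
\item If $c=(1,1)$, then $d_1=1$ or $d_2=1$.
\item If $c_1+c_2=1$, then $d_1+d_2\in\{0,1\}$ or
$(c_1+1)d_2=(c_2+1)d_1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\lambda_i=\Lambda(u_1^{3-i}u_2^i)$ and $\Delta=c_1d_2-c_2d_1$. For
the four subsets of size three, \eqref{eq:tau} reads
\begin{gather*}
c_1\lambda_1+c_2\lambda_2=d_1\lambda_1+d_2\lambda_2=1,\\
c_1d_1\lambda_i+(c_1d_2+c_2d_1)\lambda_{i+1}+c_2d_2\lambda_{i+2}=1
\qquad(i=0,1).
\end{gather*}
Hence $\Delta\lambda_1=d_2-c_2$, $\Delta\lambda_2=c_1-d_1$, and
\[
\Delta\lambda_0=\frac{c_2(c_2-1)}{c_1}-\frac{d_2(d_2-1)}{d_1},\qquad
\Delta\lambda_3=\frac{d_1(d_1-1)}{d_2}-\frac{c_1(c_1-1)}{c_2}.
\]
The subsets of size one give $3\Lambda(z)=3+\Lambda(z^3)$ for
$z=e_1,e_2,c$. Since $\Lambda(c)=c_1\Lambda(e_1)+c_2\Lambda(e_2)$ and
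$\Lambda(c^3)=c_1^3\lambda_0+c_2^3\lambda_3+3c_1c_2$, it follows that
\[
(c_1^3-c_1)\lambda_0+(c_2^3-c_2)\lambda_3+3(c_1-1)(c_2-1)=0.
\]
After multiplication by $\Delta d_1d_2$ this is $F_c(d)=0$.

Statement (1) is now immediate. For (2) we exchange $c$ and $d$ and use
$F_d(1,1)=2(d_1-1)(d_2-1)(d_1-d_2)$. In the situation of (3) we have
\[
F_c(x,y)=c_1c_2(x+y)(x+y-1)\big((c_1+1)y-(c_2+1)x\big).\qedhere
\]
\end{proof}

Three pairwise independent points form a standard set if and only if
they lie on an affine line, or one of them is a multiple of the
difference of the other two. We speak of a \emph{collinear} and a
\emph{parallel} triple, respectively. For the triple $e_1,e_2,c$, being
standard means that
\begin{equation}\label{eq:triple}
(c_1+c_2-1)(c_1+c_2)(c_1-1)(c_2-1)=0.
\end{equation}

\begin{Lem}\label{Lem:six}
Let $z_1,z_2,z_3$ be pairwise independent, each occurring at least twice
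in $A$. If two copies of each of them do not form an obstruction, then
$\{z_1,z_2,z_3\}$ is standard.
\end{Lem}
\begin{proof}
Let $\sum\gamma_iz_i=0$ with all $\gamma_i\neq0$, and put
\[
\gamma=\sum\gamma_i,\qquad
\omega=\sum\frac{\gamma-\gamma_i}{\gamma_i},\qquad
H_r=\sum\gamma_iz_i^r,\qquad \tau_i=\tau_{z_i}.
\]
We multiply the relation $\sum\gamma_i(\tau_i+\tau_i^3/3+\tau_i^5/5)=0$
by $\tau_i\tau_j$ with $i\neq j$, by $\tau_i^2$, and by $1$, and apply
$\Lambda$. By \eqref{eq:tau} the results are
\begin{gather}
\gamma+\tfrac13\Lambda(z_iz_jH_3)=0,\label{eq:s1}\\
\gamma_i\Lambda(\tau_i^3)+\gamma-\gamma_i+\tfrac13\Lambda(z_i^2H_3)=0,
\label{eq:s2}\\
\gamma+\tfrac13\sum\gamma_i\Lambda(\tau_i^3)+\tfrac15\Lambda(H_5)=0.
\label{eq:s3}
\end{gather}
As $\gamma_iz_i^2=-\sum_{j\neq i}\gamma_jz_iz_j$, equation \eqref{eq:s1}
gives $\Lambda(z_i^2H_3)=3\gamma(\gamma-\gamma_i)/\gamma_i$. Summing
\eqref{eq:s2} over $i$, we get
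$\sum\gamma_i\Lambda(\tau_i^3)=-\gamma(2+\omega)$. The identity
\[
H_5=(z_1^2+z_2^2+z_3^2)H_3
+z_1z_2z_3(\gamma_1z_2z_3+\gamma_2z_1z_3+\gamma_3z_1z_2)
\]
shows that $\Lambda(H_5)=3\gamma\omega+\gamma$. Thus \eqref{eq:s3}
becomes
\[
0=\frac4{15}\gamma(2+\omega)
=\frac{4\gamma(\gamma_1+\gamma_2)(\gamma_1+\gamma_3)(\gamma_2+\gamma_3)}
{15\gamma_1\gamma_2\gamma_3}.
\]
If $\gamma=0$, the triple is collinear, and if $\gamma_i+\gamma_j=0$, it
is parallel.
\end{proof}

Two points $(x,1)$, $(x',1)$ will be called a \emph{wide pair} if
$x-x'\notin\{0,\pm1\}$. Choosing one of them as the second basis vector
does not affect the coordinate $y$, so Lemma~\ref{Lem:four} (1) applies
to every wide pair.

\begin{Lem}\label{Lem:free}
If $A'\subseteq A$ contains no obstruction of size at most $6$, then
$\delta(A')\leq5$.
\end{Lem}
\begin{proof}
Let $T$ be the set of distinct elements of $A'$. They are pairwise
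independent. Note that a multiset supported on at most two of them is
standard.

Suppose first that $T$ contains a parallel triple. We may take it to be
$e_1$ together with two points on the line $y=1$. If $T$ contains a wide
pair, then $A'$ is standard by Lemma~\ref{Lem:four} (1). Otherwise $T$
has only two points on this line, and we may take them to be $e_2$ and
$(1,1)$. By Lemma~\ref{Lem:four} (2), all points of $T$ except $e_2$
satisfy $x=1$, and again $A'$ is standard.

Next suppose that $T$ contains no parallel triple, but a collinear
triple $e_1,e_2,c$. We may assume that some $d\in T$ is not on the line
$x+y=1$. We have $d_1+d_2\neq0$, since $e_1,e_2,d$ is not parallel. By
Lemma~\ref{Lem:four} (3), $d$ is a multiple of $(c_1+1,c_2+1)$, a vector
with coordinate sum $3$. So $c$ and $d$ determine each other, and
$T=\{e_1,e_2,c,d\}$. If $d$ occurs only once in $A'$, we delete it.
Otherwise, by Lemma~\ref{Lem:six}, two of the other three points occur
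only once, and we delete these.

Finally suppose that $T$ contains no standard triple. By
Lemma~\ref{Lem:six}, at most two points are repeated in $A'$, so it is
enough to show $|T|\leq7$. Assume that $|T|\geq8$ and $e_1,e_2\in T$.
Each of the lines $x=-1$ and $y=-1$ contains at most one point of $T$.
Together with \eqref{eq:triple}, this shows that $T$ has four points
with both coordinates outside $\{0,\pm1\}$. Let $c,d$ be two of them,
and write $F_c=G_c-L_c$ with $G_c$ a cubic and $L_c$ a quadratic form.
Both $F_c$ and $F_d$ vanish at $e_1$ and $e_2$, hence on all of
$T\setminus\{c,d\}$. The quintic form $G_cL_d-G_dL_c$ therefore has six
pairwise independent zeros and vanishes identically. Now
\[
\frac{G_c(1,t)}{L_c(1,t)}
=1-\frac{(c_1-1)(c_1+2c_2)}{c_2(c_2+1)}\,t+O(t^2),
\]
so the coefficient of $t$ is the same for all four points. The same
holds with the coordinates exchanged. Thus there are $\kappa,\kappa'$
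such that
\[
(x-1)(x+2y)-\kappa y(y+1)\quad\text{and}\quad
(y-1)(y+2x)-\kappa'x(x+1)
\]
vanish at the four points and at the origin. No three of these five
points are collinear, so the two polynomials are proportional. Comparing
the coefficients of $xy$ and $y^2$, we find $\kappa=-1$. Then the first
polynomial is $(x+y)(x+y-1)$, and $e_1,e_2,c$ is standard by
\eqref{eq:triple}, a contradiction.
\end{proof}

To prove Theorem~\ref{thm:linear} (2), delete from $A$ a maximal family
of disjoint obstructions of size at most $6$. By Lemma~\ref{Lem:budget}
this removes at most $6k$ elements, and Lemma~\ref{Lem:free} applies to
the rest.

\section{A first bound for the largest multiplicity}\label{sect:first}

Here we prove Theorem~\ref{thm:linear} (1), and we record the further
information needed for Theorem~\ref{thm:sharp}.

Each choice of coordinates gives a decomposition
\begin{equation}\label{eq:dec}
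A=\{e_1^a\}\cup U\cup E,
\end{equation}
where $a$ is the multiplicity of $e_1$ and $U$ consists of all elements
with $y=1$. The minimum of $|E|$ is $\delta(A)$. We always write
$\alpha=p-1-a$. Let $\nu$ be the maximal number of disjoint wide pairs
in $U$.

\begin{Lem}\label{Lem:wide}
If $a>k$ and $\nu>k$, then $|E|\leq k$.
\end{Lem}
\begin{proof}
A copy of $e_1$, a wide pair and an element of $E$ are four distinct
points. Either two of them are dependent and form an obstruction, or all
four form an obstruction by Lemma~\ref{Lem:four} (1). Now apply
Lemma~\ref{Lem:budget}.
\end{proof}

Choose \eqref{eq:dec} with $|E|\leq6k+5$, and write $|U|=p+t$. By
Lemma~\ref{Lem:wide}, one of the following holds:
\begin{itemize}
\item[(a)] $a+|E|\leq7k+5$;
\item[(b)] $2\nu+|E|\leq8k+5$;
\item[(c)] $a>2k$, $\nu>2k$ and $|E|\leq k$.
\end{itemize}
Indeed, $a\leq k$ implies (a), and $\nu\leq k$ implies (b). Otherwise
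$|E|\leq k$, and then $a\leq2k$ implies (a), while $\nu\leq2k$ implies
(b). We may assume $p\geq9k+8$, as Theorem~\ref{thm:linear} (1) is
trivial for smaller $p$.

\begin{Lem}\label{Lem:a}
In case {\rm(a)}, some element has multiplicity at least $p-8k-6$. If
$p\geq150(k+1)$, then a second element, independent of the first, has
multiplicity at least $p-16k-11$.
\end{Lem}
\begin{proof}
We have $t\geq p-8k-7\geq1$. Let $m$ be the largest multiplicity in $U$.
If $m\leq t$, partition $U$ into $t$ non-empty sets without repetitions
and omit one element from each. By Lemma~\ref{Lem:CD}, the sum of the
remaining $p$ elements can be any point of $\Z_p\times\{0\}$, which is
impossible. So $m\geq t+1$.

Now choose coordinates in which this element is $e_1$ and $U$ lies on
the line $x=1$. The rest $W$ of $U$ has $p+t-m<p$ elements. A subset
$J\subseteq W$ with $y(J)=0$ has sum $|J|e_1$, so $|J|\leq p-1-m$.
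Remove a maximal such $J$. The second coordinates of the remaining
$\ell\geq t+1$ elements form a zero-sum free multiset in $\Z_p$. Suppose
that it contains $j$ disjoint pairs of distinct elements. Each pair has
four different subset sums, so Lemma~\ref{Lem:CD} gives at least
$\min(p,\ell+j)$ non-empty subset sums. Hence
$j\leq p-1-\ell\leq8k+5<\lfloor\ell/2\rfloor$, and some element of $W$
has multiplicity at least $\ell-8k-5\geq p-16k-11$.
\end{proof}

\begin{Lem}\label{Lem:b}
In case {\rm(b)}, there are coordinates and a point $g=(\pm1,1)$ such
that the multiplicities $a,b,c$ of $e_1,e_2,g$ satisfy
\[
a+b+c\geq2p-9k-7,\qquad b+c\leq p-1,\qquad c\leq b.
\]
In particular, $a\geq p-9k-6$.
\end{Lem}
\begin{proof}
After deleting $E$ and $\nu$ disjoint wide pairs, only copies of $e_1$,
$f$ and $e_1+f$ are left, for some $f$ with $y(f)=1$. Let $a,b',c'$ be
their multiplicities in $A$. Exchanging the names of $e_1$ and $f$ if
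necessary, we may assume $a\geq b'$. If $b'+c'\geq p$, then $c'$ copies
of $e_1+f$ and $p-c'$ copies of each of $e_1$ and $f$ form a zero-sum.
So $b'+c'\leq p-1$. Take for $e_2$ the more frequent of $f$ and $e_1+f$,
and for $g$ the other one.
\end{proof}

\begin{Lem}\label{Lem:c}
In case {\rm(c)}, we have $\alpha\leq4k+1$ or $m_1\geq p-2k$.
\end{Lem}
\begin{proof}
Assume the contrary, and put $w=2k+1$. Then $t=\alpha-1-k-|E|\geq w$ and
$m_1\leq p-w$. Choose $w$ disjoint wide pairs in $U$. Among the other
$p+t-2w$ elements of $U$ there are $t-w$ disjoint pairs of distinct
elements. Omit from $U$ one element of each of these $t$ pairs, and add
up to $a$ copies of $e_1$. All resulting sums have $y=0$. Their first
coordinates form a translate of a sum of $w$ four-element sets
$\{0,d\}+\{0,1\}$ and $(t-w)+(a-w)$ two-element sets. Since
\[
1+w+t+a=p+k-|E|\geq p,
\]
Lemma~\ref{Lem:CD} gives a zero-sum.
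\end{proof}

Together, Lemmas~\ref{Lem:a}, \ref{Lem:b} and \ref{Lem:c} prove
Theorem~\ref{thm:linear} (1).

\section{Zero-sum free sets with two large multiplicities}
\label{sect:two}

This section contains the proof of Theorem~\ref{thm:sharp} (2). From
here on $k\geq1$ and $p\geq150(k+1)$.

In case (c) we have $\delta(A)\leq k$, so we consider cases (a) and (b).
Let $a,b$ be the multiplicities of $e_1,e_2$, and write
\[
A=\{e_1^a,e_2^b\}\cup R,\qquad\alpha=p-1-a,\qquad\beta=p-1-b.
\]
Then $|R|=\alpha+\beta-k$. No non-empty $J\subseteq R$ can be completed
to a zero-sum by copies of $e_1$ and $e_2$, so modulo $p$ we have
\begin{equation}\label{eq:cross}
x(J)\in[1,\alpha]\quad\text{or}\quad y(J)\in[1,\beta]
\qquad(\emptyset\neq J\subseteq R).
\end{equation}
By Lemmas~\ref{Lem:a} and \ref{Lem:b} we can choose the coordinates so
that $R=\{g^c\}\cup R'$ with $g=(\pm1,1)$, where $c$ and
$K=\alpha+\beta-c$ satisfy one of the conditions
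\begin{itemize}
\item[(I)] $c=0$ and $K\leq24k+15$;
\item[(II)] $\alpha\leq c\leq\min(b,\beta)$ and $K\leq9k+5$.
\end{itemize}
(If Lemma~\ref{Lem:b} yields $c<\alpha$, then
$\alpha+\beta\leq18k+10$, and we obtain (I) by including the copies of
$g$ in $R'$.) In both situations $c<p/2$, and
\begin{equation}\label{eq:size}
\alpha\leq K,\qquad c\leq\beta,\qquad c+6K+6<p.
\end{equation}

We first treat \eqref{eq:cross} over the integers, and afterwards lift
$R$ to $\Z^2$ one coordinate at a time.

\begin{Lem}\label{Lem:cross}
Let $\alpha,\beta\geq0$ be integers, and let $R\subseteq\Z^2$ be a
finite multiset which contains neither $(1,0)$ nor $(0,1)$ and satisfies
\eqref{eq:cross} in $\Z$. Then one of the lines $x=1$ and $y=1$ contains
all but at most $\alpha+\beta+1-|R|$ elements of $R$.
\end{Lem}
\begin{proof}
Let $\Phi_x(J)$ be $|J|$ plus the number of elements of $J$ with
$x\neq1$, and define $\Phi_y$ in the same way. We have to prove
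$\alpha+\beta+1\geq\min(\Phi_x(R),\Phi_y(R))$. By symmetry we may assume
$x(R)\leq\alpha$. Partition $R$ into
\[
B=\{x\geq1,\ y\geq1\},\qquad C=\{x\leq0,\ y\geq1\},\qquad
D=\{x\geq1,\ y\leq0\}.
\]
Then $\Phi_x\leq x$ on subsets of $B\cup D$, and $\Phi_y\leq y$ on
subsets of $B\cup C$.

Fix an ordering of $B$, to be specified below. Let $B_1$ be the longest
initial segment with $x(C\cup B_1)\leq0$, and let $B_2=B\setminus B_1$.
We claim that
\begin{equation}\label{eq:split}
\beta\geq\Phi_y(C\cup B_1),\qquad\alpha+1\geq\Phi_x(B_2\cup D).
\end{equation}
The first inequality follows from \eqref{eq:cross} for $C\cup B_1$. If
$B_2$ is empty, the second follows from \eqref{eq:cross} for $D$.
Otherwise let $z$ be the first element of $B_2$. Then
$\alpha\geq x(R)\geq1+x(B_2\setminus\{z\})+x(D)$, which again suffices.

Let $\Theta$ be the sum of the two right-hand sides in \eqref{eq:split}.
With $X=\{x=1,\ y\neq1\}$ and $Y=\{x\neq1,\ y=1\}$ we have
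\begin{align}
\Theta&=\Phi_x(R)+|B_1\cap X|-|B_1\cap Y|-|C\cap Y|,\label{eq:tx}\\
\Theta&=\Phi_y(R)+|B_2\cap Y|-|B_2\cap X|-|D\cap X|.\label{eq:ty}
\end{align}
Elements of $C\cap Y$ and $D\cap X$ have the forms $(-i,1)$ and $(1,-j)$
with $i,j\geq1$. The sum of two such points violates \eqref{eq:cross},
so one of these two sets is empty.

If $D\cap X=\emptyset$, order $B$ so that the elements of $X$ come
first. If $B_2\cap X=\emptyset$, we are done by \eqref{eq:ty}. Otherwise
$B_1\subseteq X$ and $|B_1|=-x(C)\geq|C\cap Y|$, and we are done by
\eqref{eq:tx}.

If $C\cap Y=\emptyset$, order $B$ so that the elements of $Y$ come last.
By \eqref{eq:tx} we may assume $B_1\cap Y\neq\emptyset$, so that
$B_2\subseteq Y$. By \eqref{eq:ty} we may then assume that
$|B_2|<r:=|D\cap X|$. Choose $B_3$ with
$B_2\subseteq B_3\subseteq B\cap Y$ and $|B_3|=\min(r,|B\cap Y|)$. As
$y(B_3\cup D)\leq0$, we get
\[
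\alpha\geq x(B_3\cup D)\geq\Phi_x(B_2\cup D)+|B_3\setminus B_2|,
\]
and hence $\alpha+\beta\geq\Theta+|B_3\setminus B_2|$. The last term
equals $|B_1\cap Y|$ or $r-|B_2|$. We conclude by \eqref{eq:tx} in the
first case and by \eqref{eq:ty} in the second.
\end{proof}

We return to $R\subseteq\Z_p^2$.

\begin{Lem}\label{Lem:ylift}
After possibly exchanging the coordinates in situation {\rm(I)}, the
least lifts of the second coordinates satisfy $-b\leq y(J)\leq p$ in
$\Z$ for all $J\subseteq R$.
\end{Lem}
\begin{proof}
By \eqref{eq:size} we have $b\geq p-1-c-K\geq2K$.

In situation (I), call $J$ \emph{$x$-far} if $x(J)$ has no
representative in $[-K,K]$, and define \emph{$y$-far} likewise. By
\eqref{eq:cross}, an $x$-far set has $y(J)\in[1,\beta]$, and a $y$-far
set has $x(J)\in[1,\alpha]$. So an $x$-far set and a $y$-far set cannot
be equal. They cannot be disjoint either, since their union would
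violate \eqref{eq:cross}. Now suppose that neither $x(J)$ nor $y(J')$
has a representative in $[-2K,2K]$. Then one of $J\cap J'$,
$J\setminus J'$ is $x$-far and one of $J\cap J'$, $J'\setminus J$ is
$y$-far, which we have just excluded. Hence Lemma~\ref{Lem:lift} applies
to one of the two coordinates with $L=2K$.

In situation (II), suppose that some $J\subseteq R'$ has $y(J)\equiv r$
with $K<r<p-K$. Put $i_0=\max(0,\beta+1-r)$. For
$i_0\leq i\leq i_0+\alpha$ we have $i\leq c$ and $\beta<r+i\leq p$. By
\eqref{eq:cross}, the sums of the $\alpha+1$ sets $J\cup\{g^i\}$ have
first coordinates in $[1,\alpha]$. This is impossible, as these
coordinates are distinct. So Lemma~\ref{Lem:lift} applies to $R'$ with
$L=K$, and $-K\leq y(J)\leq c+K$ for all $J\subseteq R$.
\end{proof}

We now replace both coordinates of the elements of $R$ by their least
lifts, and compute $x(J)$ and $y(J)$ in $\Z$. Call $J\subseteq R$
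\emph{low} if $y(J)\leq0$, and \emph{high} if $y(J)>\beta$. For such
$J$, Lemma~\ref{Lem:ylift} and \eqref{eq:cross} show that $x(J)$ is
congruent to an integer $v(J)\in[0,\alpha]$, which is positive unless
$J=\emptyset$.

Let $D$ consist of the elements of $R$ with $y\leq0$, and put
\[
R^+=R\setminus D,\quad N=-y(D),\quad S=y(R^+)-\beta-1,\quad
q=\max(N,S).
\]
Write $\|I\|=\sum_{z\in I}|y(z)|$. The low sets are the symmetric
differences $D\triangle I$ with $\|I\|\leq N$, and the high sets are the
$R^+\triangle I$ with $\|I\|\leq S$. So within each of the two families
we can pass from any set to any other by adding or removing one element
at a time. As $\alpha<p/2$, adding $z$ changes $v$ by exactly $x(z)$.
The empty set is low. We conclude that
\begin{gather}
v(J)=x(J)\text{ for low }J,\qquad
v(J)-x(J)\text{ is constant for high }J,\label{eq:v}\\
\sum_{z\in I}|x(z)|\leq\alpha\quad\text{whenever }\|I\|\leq q.
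\label{eq:var}
\end{gather}

\begin{Lem}\label{Lem:line}
One of the lines $x=1$ and $y=1$ in $\Z_p^2$ contains all but at most
$k+1$ elements of $R$.
\end{Lem}
\begin{proof}
Assume that at least $k+2$ elements of $R$ have $y\neq1$. By
Lemma~\ref{Lem:cross} it suffices to lift the first coordinates in such
a way that $v(J)=x(J)$ for all low and all high sets.

If some element $z$ has $|y(z)|>q$, then $z\in R^+$, and $z$ belongs to
every high set and to no low set. By \eqref{eq:v} we only need to add a
suitable multiple of $p$ to $x(z)$.

Now assume that all elements have $|y|\leq q$. Let $D_0$ consist of
those with $y=0$, and put $x_0=x(D_0)$. Since $e_1\notin R$, we have
$2|D_0|\leq x_0\leq\alpha$. Our first assumption gives
\[
\alpha+\beta+2=|R|+k+2\leq y(R^+)+2|D|\leq\beta+1+S+2N+x_0,
\]
so $0\leq\alpha-x_0<3q$. Partition $R'\setminus D_0$ into the least
possible number $r$ of parts $I$ with $\|I\|\leq q$. Any two parts $I,I'$
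satisfy $\|I\|+\|I'\|>q$, and $\|R'\|=\beta-c+1+S+N$. Therefore
\[
r\leq\max\Big(1,\frac{2\|R'\|}q\Big)\leq4+\frac{2(\beta-c+1)}q.
\]
Applying \eqref{eq:var} to each set $I\cup D_0$ and using
\eqref{eq:size}, we obtain
\[
\sum_{z\in R}|x(z)|\leq c+x_0+r(\alpha-x_0)
\leq c+4\alpha+6(\beta-c+1)<p-\alpha.
\]
Thus $|v(J)-x(J)|<p$ for every high set $J$, and the least lifts already
have the required property.
\end{proof}

Delete the elements of $R$ which are not on the line given by
Lemma~\ref{Lem:line}. The rest of $A$ is standard, and
Theorem~\ref{thm:sharp} (2) follows.

\section{The exact bound for the largest multiplicity}\label{sect:exact}

We turn to Theorem~\ref{thm:sharp} (1). The main step is the following.

\begin{Lem}\label{Lem:exact}
Suppose that $A$ has a decomposition \eqref{eq:dec} with $|E|\leq k+1$
and $\alpha<p/3$. Then $m_1\geq p-2-3k$.
\end{Lem}
\begin{proof}
Assume that $m_1\leq p-3-3k$, so that $\alpha\geq3k+2$. Put $e=|E|$ and
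$n=|U|=p+t$. Then $t=\alpha-1-k-e\geq k\geq1$.

A \emph{block} is a non-empty subset of $U\cup E$ whose sum has second
coordinate $0$ in $\Z_p$. The first coordinate of this sum has a
representative in $[1,\alpha]$, which we call the \emph{value} of the
block. As $2\alpha<p$, the value is additive on disjoint blocks.

Any $p$ elements of $U$ form a block. Since $n>p$, the first coordinates
of any two elements of $U$ differ by less than $\alpha$ modulo $p$. As
$3\alpha<p$, they can be lifted to integers $x_1\leq\dots\leq x_n$ with
$x_n-x_1<\alpha$. Exchanging one element of $U$ in a block for another
then changes the value by the difference of their lifts. So for blocks
consisting of $p$ elements of $U$, the value and the sum of the lifts
differ by a fixed multiple $mp$ of $p$. Replacing the coordinate $x$ by
$x+my$, which does not change any value, we can arrange that any $p$ of
the integers $x_i$ have their sum in $[1,\alpha]$.

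In particular $x_p\geq1$, so at least $t+1>k$ of the $x_i$ are positive.
Suppose that at most $k$ are negative. Then the $p$ largest ones are
non-negative, so at most $\alpha$ of the $x_i$ are positive. Hence at
least
\[
n-\alpha-k=p-1-2k-e\geq p-2-3k
\]
of them are zero, contrary to our assumption. Thus more than $k$ of the
$x_i$ are negative, and $U$ contains $k+1$ disjoint wide pairs.
Lemma~\ref{Lem:wide} gives $e\leq k$, and so $t\geq k+1$.

Put $\psi(j)=\sum_{i\leq j}(x_{n+1-i}-x_i)$. Let $k+1\leq j\leq n/2$,
and suppose that some block contains exactly $j$ or exactly $n-j$
elements of $U$. We claim that
\begin{equation}\label{eq:psi}
j+k+1\leq\psi(j)<\alpha.
\end{equation}
Replacing these elements once by the smallest and once by the largest
elements of $U$, we get two blocks whose values differ by $\psi(j)$.
This proves the upper bound. If $x_j=x_{n+1-j}$, then
\[
\psi(j)=\sum_{i=1}^n|x_i-x_j|\geq n-m_1\geq t+3k+3>\alpha,
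\]
which is impossible. So all $j$ terms of $\psi(j)$ are positive, and the
first $k+1$ of them are at least $2$. This proves the lower bound.

Let $s=t+e=\alpha-k-1$. By \eqref{eq:psi}, the number of elements of $U$
in a block never lies in $[s,n-s]=[s,p-e]$. Hence $y(J)$ has a
representative in $[1-s,e-1]$ for every $J\subseteq E$. By
Lemma~\ref{Lem:lift}, this representative is the sum of the least lifts.
With respect to these lifts, let $E^+$ consist of the elements of $E$
with $y>0$, and put
\[
E^-=E\setminus E^+,\qquad j_1=t+y(E^+),\qquad j_2=-y(E^-).
\]
Then $k+1\leq j_1<s$, $j_2<s$, and $j_1+|E^-|\geq s$.

Suppose that $j_2\leq j_1$. Take $E^+$ together with all but the $j_1$
smallest elements of $U$. This is a block of value at least
$1+\psi(j_1)$. Each $z\in E^-$ forms a block with $|y(z)|$ of the
omitted elements, and these blocks can be chosen disjoint. The union of
all our blocks has value at least $1+\psi(j_1)+|E^-|$.

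Suppose that $j_2>j_1$. Then $E^-$ together with the $j_2$ smallest
elements of $U$ is a disjoint union of $|E^-|$ blocks. Using the $j_2$
largest elements instead, we obtain a block of value at least
$\psi(j_2)+|E^-|$.

By \eqref{eq:psi}, in both cases we have found a block of value at least
\[
j_1+k+2+|E^-|\geq s+k+2=\alpha+1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} {\rm(1)}]
Assume that $m_1\leq p-3-3k$. We shall find a decomposition as in
Lemma~\ref{Lem:exact}, which is a contradiction. In case (c) it is
provided by Lemma~\ref{Lem:c}.

In the other cases we use the notation of Section~\ref{sect:two}. We
have $\alpha\leq K<p/3$, and in situation (I) also $\beta<p/3$. So
Lemma~\ref{Lem:line} provides the decomposition, unless we are in
situation (II) and the line is $x=1$. It remains to prove $\beta<p/3$ in
this case.

Since $c\geq\alpha\geq3k+2>k+1$, we have $g=(1,1)$. The set consisting
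of $D$ and $\min(N,c)$ copies of $g$ is low, so
$x(D)+\min(N,c)\leq\alpha$ by \eqref{eq:v}. Every element of $D$ has
$x\geq1$ and $x+|y|\geq2$. As $c\geq\alpha$, it follows that
\[
2|D|\leq x(D)+N\leq\alpha.
\]
Let $R_1$ consist of the elements of $R^+$ with $x=1$. Divide the at
most $k+1$ other elements of $R^+$ into three possibly empty sets
$I_1,I_2,I_3$, each of size at most $(k+1)/2$. Then
\[
|R^+\setminus I_i|\geq\alpha+\beta-k-\frac\alpha2-\frac{k+1}2>\beta,
\]
so $R^+$ and the three sets $R^+\setminus I_i$ are high. Consequently
\[
|R_1|=x(R_1)\equiv\sum_{i=1}^3v(R^+\setminus I_i)-2v(R^+)\pmod p,
\]
where the right-hand side lies in $(-2\alpha,3\alpha)$. Since
$c\leq|R_1|\leq c+K<p-2\alpha$, we get $c<3\alpha$. Hence
$\beta=K+c-\alpha<3K\leq27k+15<p/3$.
\end{proof}

\section{Extremal examples}\label{sect:examples}

To complete the proof of Theorem~\ref{thm:sharp}, we show that both
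bounds are attained.

For (1), let $m=\lfloor p/4\rfloor$ and
\[
A=\{(1,0)^{p-2-3k},\ (-1,1)^m,\ (0,1)^{p-1-2m},\ (1,1)^{m+k+1},\
(2,-1)^k\}.
\]
Then $|A|=2p-2-k$ and $m_1=p-2-3k$. There are $p+k$ elements with $y=1$,
and their first coordinates add up to $k+1$. Let $(x,y)\in\Z^2$ be the
sum of a non-empty subset, and suppose that $p\mid y$. Then $y=0$ or
$y=p$.

If $y=0$, then $x\geq1$, because the form $2x+3y$ is positive on all
five points. The subset contains at most $k$ elements with $y=1$, so
$x\leq(p-2-3k)+2k+k<p$.

If $y=p$, the subset contains $j\leq k$ copies of $(2,-1)$ and omits
$k-j$ elements with $y=1$. Hence
\[
1\leq k+1+2j-(k-j)\leq x\leq k+1+2j+(k-j)+(p-2-3k)\leq p-1.
\]
In neither case is $x$ divisible by $p$, so $A$ is zero-sum free.

For (2), let
\[
A=\{(1,0)^{p-2},\ (0,1)^{p-1-2k},\ (4,2)^k,\ (1-4k,2)\}.
\]
Again $|A|=2p-2-k$. The second coordinates add up to $p+1$. A zero-sum
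cannot consist of copies of $(1,0)$ only, so it would contain all
elements with $y\neq0$ except for one copy of $(0,1)$. Its first
coordinate would then lie in $[1,p-1]$. Thus $A$ is zero-sum free. After
deleting any $k$ elements, we still have $e_1$, $e_2$ and one of the
points $(4,2)$, $(1-4k,2)$. Neither of these two points satisfies
\eqref{eq:triple}, so $\delta(A)=k+1$.

\end{document}
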